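\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}

\def\Nset{\mathbb{N}}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\albf{{\boldsymbol{\alpha}}}
\def\gabf{{\boldsymbol{\gamma}}}
\def\mubf{{\boldsymbol{\mu}}}
\def\one{\mathbf{1}}
\def\abf{\mathbf{a}}
\def\cbf{\mathbf{c}}
\def\ebf{\mathbf{e}}
\def\pbf{\mathbf{p}}
\def\qbf{\mathbf{q}}
\def\ubf{\mathbf{u}}
\def\vbf{\mathbf{v}}
\def\wbf{\mathbf{w}}
\def\xbf{\mathbf{x}}
\def\ybf{\mathbf{y}}
\def\afr{\mathfrak{a}}

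\begin{document}

\title[Depth stability of integral closures]{A Short Proof of Depth Stability
for Integral Closures of Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal of $R=k[x_1,\ldots,x_r]$ with analytic spread
$\ell$ and maximal generating degree $d$. Hoa and Trung proved that
$\depth R/\overline{I^n}=r-\ell$ for all $n$ beyond an explicit bound of order
$d^{(r-2)(r+1)}$. We give a short elementary proof, which reads the depth off a
free resolution carried by the compact faces of the Newton polyhedron. It
lowers the bound to $\ell(\ell-1)d^{\ell-2}$ for $\ell>2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be any field and $I$ a nonzero proper monomial ideal of
$R=k[x_1,\ldots,x_r]$. We write $\ell(I)$ for its analytic spread and $d(I)$
for the largest degree of a minimal monomial generator. By a theorem of
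Brodmann \cite{Br}, the depth of $R/I^n$ is eventually constant. The same is
true for the integral closures $\overline{I^n}$, and $\overline{\dstab}(I)$
denotes the first exponent from which $\depth R/\overline{I^n}$ no longer
changes. Hoa and Trung \cite[Theorem 2.3]{HT} made this effective. They showed
that $\depth R/\overline{I^n}=r-\ell(I)$ for all $n\geqslant n_1(I)$, where
$$
n_1(I):=\begin{cases}
1 & \text{if } r\leqslant 2,\\
r(r^2-1)r^{r/2}(r-1)^r d(I)^{(r-2)(r+1)} & \text{if } r>2.
\end{cases}
$$

Their proof obtains the limit value from results on normal ideals and a theorem
of Eisenbud and Huneke. It then carries a nonzero local cohomology module from
one power to another. This uses Takayama's formula, estimates for the facets of
the Newton polyhedron, a separate result on associated primes, a search for
lattice points in an auxiliary polytope, and induction on $r$. Lewis \cite{Le}
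later found the same limit for rational powers. Recently Wang, Lu and Wang
\cite[Corollary 4.9]{WLW} showed, using the Cohen--Macaulayness of the
normalized Rees algebra, that the minimal depth persists once it is reached.
Neither of these two statements says when the limit is reached.

We prove the theorem of Hoa and Trung directly, with none of these tools.
Cutting the compact faces of the Newton polyhedron along the integer grid gives
a free resolution of $\overline{I^n}$ of length $\ell(I)-1$ (Lemma \ref{Res}).
The fundamental chain of a largest compact face shows that no shorter
resolution exists, provided that a translate of the open positive orthant meets
this face but not its boundary (Lemma \ref{Top}). One application of Cramer's
rule tells us how large $n$ must be for this (Lemma \ref{Cramer}). The result
is Theorem \ref{Main}, whose bound is smaller than $n_1(I)$ for $r>2$ and has
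the best possible order in $d(I)$. Apart from textbook facts, we quote only the
description \eqref{Spread} of the analytic spread, which is also used in
\cite{HT}.

Several ingredients have earlier sources. Cellular resolutions, and the way we
check exactness, are due to Bayer and Sturmfels \cite{BS}. Engstr\"om and
Nor\'en \cite{EN} subdivided Newton polytopes to resolve powers of certain edge
ideals. The idea of cutting along the integer grid and labelling cells by
ceilings is taken from Hanlon, Hicks and Lazarev \cite{HHL} and from Berkesch,
Cranton Heller, Smith and Yang \cite{BCSY}, who apply it to a linear space to
resolve normalized toric rings. Lemma \ref{Retract} is a polyhedral variant of
Peleg's theorem \cite{Pe} that the efficient points of a closed convex set form
a contractible set. Barycenters and Cramer's rule already occur in
\cite[Lemmas 1.3 and 2.2]{HT}.

Section \ref{Resolution} constructs the resolution and gives the criterion for
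its length to be minimal. Section \ref{Depth} contains the proof of the main
theorem, and Section \ref{CMness} an application to Cohen--Macaulayness.

\section{A resolution of the integral closure}\label{Resolution}

For $\pbf,\qbf\in\Rset^r$, the notation $\pbf\leqslant\qbf$ (resp.\
$\pbf<\qbf$) means that $p_i\leqslant q_i$ (resp.\ $p_i<q_i$) for \emph{every}
$i$. Ceilings are taken coordinatewise. The unit vectors are
$\ebf_1,\ldots,\ebf_r$, their sum is $\one$, and $\Rset_+$ is the set of
non-negative reals.

\begin{defn}
The \emph{Newton polyhedron} of $I$ is
$$NP(I):=\conv\{\albf\mid \xbf^\albf \text{ is a minimal generator of } I\}
+\Rset_+^r.$$
\end{defn}

The ideal $\overline I$ is monomial, and for $\albf\in\Zset^r$ and
$n\geqslant1$ one has
\begin{equation}\label{Closure}
\xbf^\albf\in\overline I\iff\albf\in NP(I),\qquad NP(I^n)=nNP(I);
\end{equation}
see \cite[Section 1.4]{HS}. By \cite[Theorem 2.3]{BA} or
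\cite[Corollary 4.10]{Si},
\begin{equation}\label{Spread}
\ell(I)=1+\max\{\dim F\mid F\text{ is a compact face of }NP(I)\}.
\end{equation}

From now on $P:=NP(I)$, $\ell:=\ell(I)$, $d:=d(I)$, and $B$ is the union of the
compact faces of $P$. Each nonempty face of $P$ is the set where some form
$\langle\wbf,\cdot\rangle$ with $\wbf\geqslant\mathbf0$ attains its minimum on
$P$. This face is compact if $\wbf>\mathbf0$, because $P\subseteq\Rset_+^r$.
It is unbounded in the direction $\ebf_i$ if $w_i=0$.

\begin{lem}\label{Retract}
There is a continuous retraction $\rho\colon P\to B$ such that
$\rho(\pbf)\leqslant\pbf$ for all $\pbf\in P$.
\end{lem}

\begin{proof}
Describe $P$ by finitely many inequalities
$\langle\abf_j,\pbf\rangle\geqslant b_j$ with $\abf_j\geqslant\mathbf0$. Let
$\rho_i\colon P\to P$ lower the $i$-th coordinate as far as $P$ allows:
$$\rho_i(\pbf)=\pbf-\Bigl(\,\min_{j:\,a_{ji}>0}
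\frac{\langle\abf_j,\pbf\rangle-b_j}{a_{ji}}\Bigr)\ebf_i.$$
The index set is nonempty since $P\subseteq\Rset^r_+$. The map
$\rho:=\rho_r\circ\cdots\circ\rho_1$ is continuous and satisfies
$\rho(\pbf)\leqslant\pbf$. It fixes every point of $B$, because a point
minimizing a form with positive coefficients cannot be lowered in $P$.

After the $i$-th step, some inequality with $a_{ji}>0$ is an equality. It
remains one, as the later steps lower the point within $P$. The sum of these
$r$ vectors $\abf_j$ is a vector $\wbf>\mathbf0$ such that $\rho(\pbf)$
minimizes $\langle\wbf,\cdot\rangle$ on $P$. Hence $\rho(\pbf)\in B$.
\end{proof}

Cut the compact faces of $P$ by all hyperplanes $p_i=m$ with $m\in\Zset$. This
makes $B$ a finite polytopal complex, of dimension $\ell-1$ by \eqref{Spread}.
On the relative interior of a cell $\sigma$, each coordinate is either a fixed
integer or stays strictly between two consecutive integers. So
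$\lceil\pbf\rceil$ takes a constant value $\mubf(\sigma)\in\Nset^r$ there. All
points of $\sigma$ are $\leqslant\mubf(\sigma)$, whence
$\mubf(\tau)\leqslant\mubf(\sigma)$ for every face $\tau$ of $\sigma$.

Orient the cells. Let $L_i$ be the free $\Zset^r$-graded $R$-module with one
basis element $[\sigma]$ of degree $\mubf(\sigma)$ for each $i$-dimensional
cell $\sigma$. Put
$$\partial[\sigma]:=\sum_{\tau\text{ a facet of }\sigma}
\pm\,\xbf^{\mubf(\sigma)-\mubf(\tau)}[\tau],$$
with the signs of the cellular boundary map. If $\sigma$ is a vertex, then
$\mubf(\sigma)\in P$, and we send $[\sigma]$ to
$\xbf^{\mubf(\sigma)}\in\overline I$.

\begin{lem}\label{Res}
The sequence $0\to L_{\ell-1}\to\cdots\to L_0\to\overline I\to0$ is exact. In
particular, $\pd\overline I\leqslant\ell-1$.
\end{lem}

\begin{proof}
Fix $\albf\in\Zset^r$ and put
$P_\albf:=\{\pbf\in P\mid\pbf\leqslant\albf\}$. Since $\pbf\leqslant\albf$ is
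equivalent to $\lceil\pbf\rceil\leqslant\albf$, the cells with
$\mubf(\sigma)\leqslant\albf$ form a subcomplex with union $B\cap P_\albf$.
Thus the degree $\albf$ part of $L_\bullet$ is the cellular chain complex of
$B\cap P_\albf$ over $k$.

If $\xbf^\albf\notin\overline I$, then $P_\albf=\emptyset$ by \eqref{Closure},
and all terms vanish in degree $\albf$. Otherwise $P_\albf$ is nonempty and
convex, and $\rho$ retracts it onto $B\cap P_\albf$. So $B\cap P_\albf$ is
contractible. Its augmented chain complex, which is the degree $\albf$ part of
our sequence, is therefore exact.
\end{proof}

The next lemma detects when this resolution is as short as possible.

\begin{lem}\label{Top}
Let $\ell\geqslant2$, and let $F$ be a compact face of $P$ of dimension
$\ell-1$. Suppose that, for some $\albf\in\Zset^r$, the set
$U:=\{\pbf\in F\mid\pbf>\albf\}$ is nonempty and lies in the relative interior
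of $F$. Then $\pd\overline I=\ell-1$.
\end{lem}

\begin{proof}
Choose $\gabf\in\Nset^r$ with $\gabf>\albf$ and $\gabf\geqslant\mubf(\sigma)$
for all cells $\sigma$, and let
$\afr:=(x_1^{\gamma_1-\alpha_1},\ldots,x_r^{\gamma_r-\alpha_r})$. For $\pbf$ in
the relative interior of a cell $\sigma$,
\begin{equation}\label{Survive}
\xbf^{\gabf-\mubf(\sigma)}\notin\afr\iff\mubf(\sigma)>\albf\iff\pbf>\albf.
\end{equation}
Give all $(\ell-1)$-cells in $F$ the orientation induced by one orientation of
$F$, and sum over them:
$$z:=\sum_{\sigma}\xbf^{\gabf-\mubf(\sigma)}[\sigma]\in L_{\ell-1}.$$
Being nonempty and open in $F$, the set $U$ meets the relative interior of one
of these cells. So $z\notin\afr L_{\ell-1}$ by \eqref{Survive}.

In $\partial z$ the interior walls cancel in pairs. What remains is
$\sum\pm\xbf^{\gabf-\mubf(\tau)}[\tau]$, where $\tau$ runs over the
$(\ell-2)$-cells in the relative boundary of $F$. These cells miss $U$, so
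$\partial z\in\afr L_{\ell-2}$ by \eqref{Survive}. Thus $z$ gives a nonzero
cycle of $L_\bullet\otimes R/\afr$, and it is not a boundary because
$L_\ell=0$. Hence $\Tor^R_{\ell-1}(\overline I,R/\afr)\neq0$, and the claim
follows from Lemma \ref{Res}.
\end{proof}

\section{Stability of depth}\label{Depth}

We shall apply Lemma \ref{Top} to $I^n$, placing $\albf$ just below the
barycenter of a simplex in a compact face. Only one estimate is needed.

\begin{lem}\label{Cramer}
Let $\ell\geqslant3$, and let $\vbf_1,\ldots,\vbf_\ell$ be affinely independent
vertices of a compact face of $P$. If $\cbf\in\Rset^\ell$ satisfies
$$\sum_j c_j=0\quad\text{and}\quad\sum_j c_j\vbf_j\geqslant-\one,$$
then $|c_j|\leqslant(\ell-1)d^{\ell-2}$ for all $j$.
\end{lem}

\begin{proof}
Let $C$ be the polyhedron of all such $\cbf$, and let $\wbf>\mathbf0$ define
the face. The linear map $\cbf\mapsto\sum c_j\vbf_j$ is injective on the
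hyperplane $\sum c_j=0$. It sends $C$ into the bounded set
$\{\ybf\geqslant-\one\mid\langle\wbf,\ybf\rangle=0\}$. So $C$ is a polytope,
and we may assume that $\cbf$ is one of its vertices. After renumbering the
coordinates of $\Rset^r$, the vector $\cbf$ is then the unique solution of the
square system
$$\sum_j c_j=0,\qquad \sum_j v_{ji}\,c_j=-1\quad(i=1,\ldots,\ell-1).$$
The determinant of this system is a nonzero integer. By Cramer's rule,
$|c_j|\leqslant|D_j|$, where $D_j$ is the determinant with the $j$-th column
replaced by $(0,-1,\ldots,-1)^{\mathsf T}$. Expanding along that column writes
$D_j$ as a signed sum of $\ell-1$ minors of the form
$$\det\begin{pmatrix}1&\cdots&1\\ \ubf_1&\cdots&\ubf_{\ell-1}\end{pmatrix}.$$
Each $\ubf_h$ consists of $\ell-2$ coordinates of a vertex of $P$, and vertices
of $P$ are exponents of minimal generators of $I$. So $\ubf_h$ lies in the
simplex $T:=\{\ubf\in\Rset_+^{\ell-2}\mid\sum u_i\leqslant d\}$, and the
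absolute value of the minor is
\[
(\ell-2)!\,\vol\conv\{\ubf_1,\ldots,\ubf_{\ell-1}\}
\leqslant(\ell-2)!\,\vol T=d^{\ell-2}.\qedhere
\]
\end{proof}

Here is the main theorem.

\begin{thm}\label{Main}
Let $I$ be a nonzero proper monomial ideal of $R$, and put
$$
n_0(I):=\begin{cases}
1&\text{if }\ell(I)\leqslant2,\\
\ell(I)(\ell(I)-1)d(I)^{\ell(I)-2}&\text{if }\ell(I)>2.
\end{cases}
$$
Then $\depth R/\overline{I^n}\geqslant r-\ell(I)$ for all $n\geqslant1$, with
equality for all $n\geqslant n_0(I)$. In particular, equality holds for all
$n\geqslant n_1(I)$.
\end{thm}

\begin{proof}
The Auslander--Buchsbaum formula gives
$\depth R/\overline{I^n}=r-1-\pd\overline{I^n}$. Since $NP(I^n)=nP$, we have
$\ell(I^n)=\ell$, and Lemma \ref{Res} yields
$\pd\overline{I^n}\leqslant\ell-1$. This proves the inequality, and also the
equality if $\ell=1$. If $\ell=2$, then $nP$ has a compact edge and so is not a
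translate of $\Rset_+^r$. Hence $\overline{I^n}$ is not principal, and
$\pd\overline{I^n}=1$.

Let $\ell\geqslant3$ and $n\geqslant n_0(I)$. Choose a compact face $F$ of $P$
of dimension $\ell-1$ and affinely independent vertices
$\vbf_1,\ldots,\vbf_\ell$ of $F$. Put
$$\pbf:=\frac n\ell(\vbf_1+\cdots+\vbf_\ell),\qquad
\albf:=\lceil\pbf\rceil-\one,\qquad U:=\{\qbf\in nF\mid\qbf>\albf\}.$$
Then $\pbf-\one\leqslant\albf<\pbf$, so $\pbf\in U$. Any $\qbf\in U$ can be
written as
$$\qbf=\sum_j\Bigl(\frac n\ell+c_j\Bigr)\vbf_j\quad\text{with}\quad
\sum_j c_j=0,$$
and then $\sum c_j\vbf_j=\qbf-\pbf>-\one$. As this inequality is strict, Lemma
\ref{Cramer} applies to $(1+\varepsilon)\cbf$ for small $\varepsilon>0$, and
gives $|c_j|<(\ell-1)d^{\ell-2}\leqslant n/\ell$. So all coefficients
$n/\ell+c_j$ are positive. Therefore $\qbf$ lies in the relative interior of
the $(\ell-1)$-simplex $\conv\{n\vbf_1,\ldots,n\vbf_\ell\}$, and hence in that
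of $nF$. Lemma \ref{Top}, applied to $I^n$, now gives
$\pd\overline{I^n}=\ell-1$.

Finally, $n_0(I)\leqslant n_1(I)$. This is clear if $\ell\leqslant2$. Otherwise
$3\leqslant\ell\leqslant r$ by \eqref{Spread}, and
$n_0(I)\leqslant r(r-1)d^{r-2}\leqslant n_1(I)$.
\end{proof}

\noindent{\it Remark}. The inequality in Theorem \ref{Main} also follows from
\cite[Lemma 1.5]{HT}. To our knowledge, the bound
$\overline{\dstab}(I)\leqslant n_0(I)$ is new. The number $n_0(I)$ is exactly
the bound of \cite[Theorem 1.7]{HT} for the stability of the associated primes
of $R/\overline{I^n}$. As observed in \cite{HT}, the ideals of
\cite[Proposition 17]{Tr} force any bound on $\overline{\dstab}(I)$ in terms of
$r$ and $d(I)$ to grow at least like $d(I)^{r-2}$ when $r$ is fixed. Since
$\ell(I)\leqslant r$, Theorem \ref{Main} attains this order.

\section{Cohen--Macaulay property}\label{CMness}

Theorem \ref{Main} allows us to replace $n_1(I)$ by $n_0(I)$ in the criterion
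\cite[Theorem 3.1]{HT}.

\begin{cor}
For a nonzero proper monomial ideal $I$, the following are equivalent:
\begin{enumerate}
\item all the rings $R/\overline{I^n}$, $n\geqslant1$, are Cohen--Macaulay;
\item one of the rings $R/\overline{I^n}$, $n\geqslant n_0(I)$, is
Cohen--Macaulay;
\item $\ell(I)=\height(I)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\dim R/\overline{I^n}=r-\height(I)$ for every $n\geqslant1$. So the
equality in Theorem \ref{Main} gives $(2)\Rightarrow(3)$, and the inequality
gives $(3)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is trivial.
\end{proof}

\end{document}
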